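# Hole dispersion of the half-filled 2D Hubbard model to order 1/S at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hole dispersion along the edge of the magnetic Brillouin zone is obtained to first order in $1/S$, at arbitrary coupling, for the Hubbard model with $2S$ orbitals per site. Earlier $1/S$ work treated the strong-coupling limit and located the band minima numerically at $(\pm\pi/2,\pm\pi/2)$. We prove this result and extend it to large finite coupling. We then show that it is reversed at weak coupling, where the minima lie exponentially close to $(\pi,0)$ and $(0,\pi)$. The weak-coupling splitting is found in closed form: $\mathcal E(\pi/2,\pi/2)-\mathcal E(\pi,0)\to(\pi^2/4+3\pi/2-7)\,\Delta/2S$, where $\Delta$ is the mean-field gap.

## I. Introduction

The first holes doped into an antiferromagnet occupy the minima of the one-hole band. In the mean-field theory of the nearest-neighbor Hubbard model the whole edge of the magnetic Brillouin zone is degenerate, so quantum fluctuations decide where these minima lie.

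Chubukov and Musaelian [1] addressed this question by a $1/S$ expansion in the strong-coupling limit. They reduced the dispersion along the edge to a two-dimensional integral, evaluated it numerically, and found minima at the nodes $(\pm\pi/2,\pm\pi/2)$. Nodal minima are also the standard outcome of self-consistent and numerical studies of the $t$-$J$ and large-$U$ Hubbard models [2–5], and they underlie the spin-density-wave theory of doping [6]. Less is known at smaller coupling. Ground-state Monte Carlo simulations at $U=4t$ did not resolve the energy difference between the node and the antinode $(\pi,0)$ [7].

In this paper we remove the restriction to strong coupling. We obtain a formula for the edge dispersion at any coupling, Eq. (9), and prove three statements about it.

1. At all sufficiently strong couplings the hole energy decreases strictly from the antinode to the node.
2. At weak coupling the order is reversed and the minima move to the antinodes. The limiting dispersion is given by Eqs. (16)–(19).
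3. At some intermediate coupling the node and the antinode are degenerate.

We place $2S$ orbitals $i$ on each site $n$ of the square lattice and take

$$
H=-t\sum_{\langle nm\rangle,i,\alpha}(\psi^\dagger_{i\alpha n}\psi_{i\alpha m}+{\rm H.c.})-U\sum_n\Big[\mathbf S_n^2-\frac{\lambda}{4}(\mathcal N_n-2S)^2\Big],\qquad |\lambda|\le 1. \tag{1}
$$

Here $\mathbf S_n$ and $\mathcal N_n$ are the total spin and particle number on a site. The Hund interaction of Ref. [1] is $\lambda=-1$, up to a chemical potential. The alternative considered there is $\lambda=0$, and Singh's interaction [8] is $\lambda=1$. For $S=1/2$, each choice is the ordinary Hubbard model with repulsion $(3+\lambda)U/2$.

As in Ref. [1], we expand about the Néel saddle point. The limit $S\to\infty$ is taken first, at fixed $g=US$ and $t$. Our results concern the coefficient of $1/S$, and we do not address the convergence of the series.

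## II. Mean-field theory

We set $4t=1$ and use the coordinates $p_1=(k_x+k_y-\pi)/2$, $p_2=(\pi-k_x+k_y)/2$, in which

$$
\epsilon_p=\sin p_1\sin p_2,\qquad E_p=\sqrt{\Delta^2+\epsilon_p^2}.
$$

The edge point $(k_x,k_y)=(\pi-\kappa,\kappa)$ becomes $k=(0,\kappa)$. The antinode is $\kappa=0$ and the node is $\kappa=\pi/2$. Angular brackets denote the average over the cell $[-\pi/2,\pi/2]^2$. The letters $c,C$ denote positive constants.

In the basis of sublattices $A,B$, the propagator for spin $\sigma=\pm1$ is

$$
G_\sigma(p,i\omega)=-\frac{i\omega+h_\sigma}{\omega^2+E_p^2},\qquad h_\sigma=\begin{pmatrix}\sigma\Delta&\epsilon_p\\ \epsilon_p&-\sigma\Delta\end{pmatrix}. \tag{2}
$$

The gap equation is $g\langle 1/E_p\rangle=1$, so $\Delta$ increases from $0$ to $\infty$ with $g$. The same equation says that

$$
d\mu(p)=\frac{g\,d^2p}{\pi^2E_p} \tag{3}
$$

is a probability measure. We write $\mathbb E_p$ for its expectation.

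Decouple the interaction with a vector and a scalar field and integrate out the fermions. The resulting action is proportional to $2S$. The field propagators are therefore $1/2S$ times those of the random phase approximation, which are $2\times2$ matrices in the ordered state [9].

To compute them, let $d=\omega^2+E_p^2$, $d'=(\omega+\nu)^2+E_{p+q}^2$, and

$$
\{f\}=g\Big\langle\int\frac{d\omega}{2\pi}\frac{f}{dd'}\Big\rangle_p .
$$

The gap equation reads $\{d+d'\}=1$. The inverse transverse propagator, multiplied by $g$, is $\delta_{ab}+2g\langle\int\frac{d\omega}{2\pi}G_{\uparrow ab}(p,i\omega)G_{\downarrow ba}(p+q,i\omega+i\nu)\rangle$. Its $AA$ entry is

$$
\{d+d'+2(i\omega+\Delta)(i\omega+i\nu-\Delta)\}=\{\nu^2+\epsilon_p^2+\epsilon_{p+q}^2+2i\Delta\nu\}.
$$

The $BB$ entry is the complex conjugate, and the off-diagonal entries are $\{2\epsilon_p\epsilon_{p+q}\}$.

In the longitudinal channel, $2i\Delta\nu$ is replaced by $4\Delta^2$ in both diagonal entries. The density bubble equals the longitudinal one. The mixed bubble is proportional to $\{2\omega+\nu\}$, which is odd under $(p,\omega)\to(-p-q,-\omega-\nu)$ and vanishes.

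Put $M=E_p+E_{p+q}$. The frequency integral of $1/dd'$ is $M/[2E_pE_{p+q}(\nu^2+M^2)]$. The symmetry $p\to-p-q$ allows us to replace $M/2E_pE_{p+q}$ by $1/E_p$. All channels are then expressed through

$$
P_\pm(q,\nu)=\mathbb E_p\frac{\nu^2+(\epsilon_p\pm\epsilon_{p+q})^2}{\nu^2+M^2},\qquad I(q,\nu)=\mathbb E_p\frac1{\nu^2+M^2}. \tag{4}
$$

Define

$$
P=\tfrac12(P_++P_-),\qquad \mathcal D=P_+P_-+4\Delta^2\nu^2I^2,\qquad \Pi_\pm=1-P_\pm-4\Delta^2I.
$$

Since $M^2\ge4\Delta^2+(|\epsilon_p|+|\epsilon_{p+q}|)^2$, we have $0\le P_\pm\le1$ and $0\le\Pi_\pm<1$. The $AA$ elements of the transverse propagator, and of the sum of the longitudinal and density propagators, are

$$
D_\perp=g\,\frac{P-2i\Delta\nu I}{\mathcal D},\qquad D_\parallel=gK,\qquad K=\frac12\sum_\pm\Big[\frac1{1-\Pi_\pm}-\frac{\lambda}{1+\lambda\Pi_\pm}\Big]. \tag{5}
$$

The Goldstone mode is the zero of $P_-$ at $q=\nu=0$. A shift of $q_1$ or $q_2$ by $\pi$ exchanges $P_+$ and $P_-$ and leaves (5) unchanged.

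## III. 1/S expansion for the fermionic spectrum

Particles and holes have the same energy $\mathcal E$ by particle-hole symmetry. Off the edge, $E_p$ exceeds $\Delta$ already at $S=\infty$. The position of the band minimum at large $S$ is thus fixed by the dispersion along the edge.

On the edge $\epsilon_k=0$, so the spin-up state of energy $\Delta$ lies entirely on sublattice $A$. Its first-order shift is $\Sigma_{\uparrow AA}(k,\Delta)$. Off-diagonal elements of $\Sigma$ enter only at order $1/S^2$.

At order $1/S$ the self-energy consists of local terms, including the tadpole that renormalizes $\Delta$, and one exchange diagram. The local terms do not depend on $\kappa$. With $r=k+q$, the exchange diagram at frequency $\zeta$ is

$$
\Sigma=\frac1{2S}\Big\langle\int\frac{d\nu}{2\pi}\big[2D_\perp G_{\downarrow AA}(r,\zeta+i\nu)+D_\parallel G_{\uparrow AA}(r,\zeta+i\nu)\big]\Big\rangle_q. \tag{6}
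$$

This expression is analytic for $|{\rm Re}\,\zeta|<\Delta$. The limit $\zeta\to\Delta$ can be taken under the integral. Indeed, $G_{\downarrow AA}$ stays bounded, while the bounded even function $D_\parallel$ is integrated against ${\rm Re}\,G_{\uparrow AA}$, a combination of two Lorentzians of bounded weight.

At $\zeta=\Delta$,

$$
G_{\downarrow AA}=\frac{-i\nu}{X-2i\Delta\nu},\qquad G_{\uparrow AA}=-\frac{2\Delta+i\nu}{X-2i\Delta\nu},\qquad X=\nu^2+\epsilon_r^2. \tag{7}
$$

Keeping the part of (6) that is even in $\nu$, we obtain

$$
\mathcal E(\kappa)=\Delta\Big[1+\frac{F(\kappa)+{\rm const}}{2S}\Big], \tag{8}
$$

$$
\boxed{\,F(\kappa)=g\Big\langle\int\frac{d\nu}{2\pi}\,\frac1Z\Big[\frac{4\nu^2(P-XI)}{\mathcal D}-2\epsilon_r^2K\Big]\Big\rangle_q\,} \tag{9}
$$

where $\epsilon_r=\sin q_1\sin(\kappa+q_2)$ and

$$
Z=X^2+4\Delta^2\nu^2=[\nu^2+(E_r-\Delta)^2][\nu^2+(E_r+\Delta)^2].
$$

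Equation (9) includes spin waves, the particle-hole continuum, and amplitude and charge fluctuations. The function $F$ is even and $\pi$-periodic.

It is useful to write $F=T_1-T_2-T_3$, with

$$
T_1=\mathbb E_r\!\int\! d\nu\,w_1\frac P{\mathcal D},\qquad T_2=\frac12\,\mathbb E_r\!\int\! d\nu\,w_2K,\qquad T_3=\mathbb E_r\mathbb E_p\!\int\! d\nu\,\frac{w_3}{\mathcal D}, \tag{10}
$$

$$
w_1=\frac{2E_r\nu^2}{\pi Z},\qquad w_2=\frac{2E_r\epsilon_r^2}{\pi Z},\qquad w_3=\frac{w_1X}{\nu^2+M^2}.
$$

The factorized form of $Z$ shows that $w_1$ and $w_2$ are probability densities in $\nu$. From $Z\ge X^2$ and $|\epsilon_r|+E_p\ge E_r$ we also get

$$
\int d\nu\,w_3\le\frac{2E_r}{|\epsilon_r|+M}\le\frac{2E_r}{E_r+E_{p+q}}\le2. \tag{11}
$$

Let $\gamma_q=\cos q_1\cos q_2$. For $\Delta$ in a compact subset of $(0,\infty)$, Eq. (4) gives $P_\pm\ge c(\nu^2+1\pm\gamma_q)/(1+\nu^2)$ and $I\ge c/(1+\nu^2)$. Hence $K$ is bounded and $1/\mathcal D\le C[1+1/(\nu^2+q^2)]$. Moreover, $\nu^2/Z$ and $\nu^2XI/Z$ are at most $C/(1+\nu^2)$. It follows that $F$ is finite and jointly continuous in $\kappa$ and $\Delta$.

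## IV. Self-energy corrections at strong coupling

Let $\Omega=\sqrt{1-\gamma_q^2}$, $s=|\sin q_1|$ and $z=\epsilon_r^2=s^2\sin^2(\kappa+q_2)$. Appendix A shows that, as $\Delta\to\infty$,

$$
F(\kappa)\to\beta(\kappa)-\frac{3-\lambda}2,\qquad \beta=\langle W(\Omega,z)\rangle_q,\qquad W=\frac{1+\Omega}{\Omega+2z}. \tag{12}
$$

The convergence is uniform in $\kappa$, together with the first two derivatives. The function $\beta$ is exactly the one evaluated numerically in Ref. [1], which provides a check on (9).

We now prove that $\beta$ is monotone, using the reflection argument familiar from rearrangement inequalities [10]. Differentiate (12), shift the integration variable to $r_2=\kappa+q_2$, and pair $r_2$ with $-r_2$:

$$
\beta'(\kappa)=-\frac1\pi\int_0^{\pi/2}\!dr_2\,\sin2r_2\,\Big\langle s^2\big[\partial_zW(\Omega_+,z)-\partial_zW(\Omega_-,z)\big]\Big\rangle_{q_1}. \tag{13}
$$

Here $\Omega_\pm^2=s^2+\cos^2q_1\sin^2(r_2\pm\kappa)$, so for $0\le\kappa\le\pi/2$

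$$
\Omega_+^2-\Omega_-^2=\cos^2q_1\,\sin2r_2\,\sin2\kappa\ge0.
$$

Since $0\le z\le1$ and $0<\Omega\le1$,

$$
\frac{\partial^2W}{\partial(\Omega^2)\,\partial z}=\frac{2+\Omega-2z}{\Omega(\Omega+2z)^3}\ge\frac1{27}.
$$

Substituting in (13) and using $\langle\sin^2q_1\cos^2q_1\rangle=1/8$, we find $\beta'(\kappa)\le-\sin2\kappa/864$.

By symmetry, $F'$ and $\beta'$ both vanish at $\kappa=0$ and $\pi/2$. Therefore $|F'-\beta'|\le(\pi/4)\sin2\kappa\,\sup|F''-\beta''|$. For all sufficiently large finite $\Delta$, it follows that

$$
F'(\kappa)\le-\frac{\sin2\kappa}{1728},\qquad 0\le\kappa\le\frac\pi2. \tag{14}
$$

The only minima are thus exactly at $(\pm\pi/2,\pm\pi/2)$, and the mass along the edge is finite and positive there. The numerical constant in (14) is not optimal.

## V. Self-energy corrections at weak coupling

Let $\Delta\to0$ and $L=\ln(1/\Delta)$. We describe momenta by logarithmic exponents, as in the parquet theory of the van Hove singularity [11]:

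$$
|\sin r_1|=\Delta^x,\qquad |\sin r_2|=\Delta^y,\qquad \eta=\min\Big(1,\frac1L\ln\frac1{\sin\kappa}\Big).
$$

The exponents of $p$ are denoted $(x',y')$. Since $dr_1/|\sin r_1|\simeq L\,dx$, the measure (3) converges to the uniform density $2$ on the triangle

$$
\mathcal T=\{x>0,\ y>0,\ x+y<1\}.
$$

Its normalization gives $g\simeq\pi^2/2L^2$, which is the known mean-field gap [12].

Appendix B shows that a small box $\mathcal B$ around $q=\nu=0$ contributes only $O(\Delta^{3/5})$ to $F$. It also shows that $P_\pm\ge c$ outside $\mathcal B$, uniformly in $\Delta$. By (11), Eq. (10) then consists of expectations of bounded quantities, and only typical configurations matter.

To make this precise, take any sequence $\Delta\to0$ along which $\eta$ converges. Discard exponents within $\delta$ of the sides of $\mathcal T$ or of the boundaries between the cases listed below. The discarded probability is $O(\delta)+o(1)$, and we let $\delta\to0$ at the end. In the remaining configurations, each sum of momentum components is dominated by its largest term. Also $E_r\gg\Delta$, so $w_1$ and $w_2$ are concentrated at $|\nu|\sim E_r$.

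**The propagators.** The transfer $q=r-k$ has exponents $(x,\min(y,\eta))$. There are two cases in (4).

- If $x'<x$ and $y'<\min(y,\eta)$, then $\epsilon_{p+q}/\epsilon_p\to1$ and $|\nu|\ll|\epsilon_p|$. The fraction in $P_-$ tends to $0$, and the one in $P_+$ tends to $1$.
- Otherwise $|\epsilon_{p+q}|\gg E_p$, and both fractions tend to $1$.

The first case is a rectangle inside $\mathcal T$. In addition, $4\Delta^2I$ and $2\Delta|\nu|I$ are at most $2\,\mathbb E_p(\Delta/E_p)\to0$. Hence

$$
P_+\to1,\quad P_-\to1-2v,\quad \Pi_+\to0,\quad \Pi_-\to2v,\qquad v=x\min(y,\eta). \tag{15}
$$

The first two terms of (10) therefore tend to

$$
T_1\to1+\int_{\mathcal T}\frac{2v\,dx\,dy}{1-2v},\qquad T_2\to\frac{1-\lambda}2+\int_{\mathcal T}\Big[\frac v{1-2v}+\frac{\lambda^2v}{1+2\lambda v}\Big]dx\,dy.
$$

**The third term.** The momentum $p+q=p+r-k$ has exponents $(\min(x,x'),\min(y,y',\eta))$. Thus $E_{p+q}\gg E_r$, and (11) tends to zero, unless

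$$
x'>x,\qquad y'>y,\qquad \eta>y.
$$

When these inequalities hold, $M/E_r\to1$. The weight $w_3$ then has total mass tending to $1$ and is concentrated at $|\nu|\sim E_r$, where $\mathcal D\to1-2xy$. The probability that $x'>x$ and $y'>y$ is $(1-x-y)^2$.

Collecting the three terms, we obtain, uniformly along the edge,

$$
F(\kappa)=\frac{1+\lambda}2-\Phi(\eta)+o(1), \tag{16}
$$

$$
\Phi(\eta)=\int_{\mathcal T,\,y<\eta}\frac{2(1-x-y)^2}{1-2xy}\,dx\,dy-\int_{\mathcal T}\Big[\frac v{1-2v}-\frac{\lambda^2v}{1+2\lambda v}\Big]dx\,dy.
$$

**Position of the minima.** We have $\Phi(0)=0$ and

$$
\Phi'(\eta)=\int_0^{1-\eta}\!dx\,\Big\{\frac{2(1-\eta-x)^2}{1-2x\eta}-x(1-\eta-x)\Big[\frac1{(1-2x\eta)^2}-\frac{\lambda^2}{(1+2\lambda x\eta)^2}\Big]\Big\}.
$$

The first term integrates to at least $\frac23(1-\eta)^3$. Since $x\eta<1/4$ almost everywhere, the square bracket is smaller than $4$, and the second term integrates to less than $\frac23(1-\eta)^3$.

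Hence $\Phi$ is strictly increasing, and every minimum of $F$ has $\eta\to1$. In other words, the minima lie within a distance $(\Delta/4t)^{1-o(1)}$ of $(\pi,0)$ and the equivalent points. This distance is exponentially small in $\sqrt{t/g}$.

**The splitting.** To evaluate $\Phi(1)$ we use

$$
\int_{\mathcal T}\frac{dx\,dy}{1+2\lambda xy}=\frac1\lambda\,{\rm arsinh}^2\sqrt{\frac\lambda2},\qquad \int_{\mathcal T}\frac{x\,dx\,dy}{1-2xy}=2\int_{\mathcal T}\frac{x^2\,dx\,dy}{1-2xy}=1-\frac\pi4 .
$$

The first identity follows by expanding in $\lambda$, and its value at $\lambda=-1$ is $\pi^2/16$. The other two follow by integrating over $y$ first. To order $1/S$, the result is

$$
\mathcal E(\pi/2,\pi/2)-\mathcal E(\pi,0)=\frac{\Delta}{2S}\,[A_\lambda+o(1)], \tag{17}
$$

$$
A_\lambda=\frac{7\pi^2}{32}+\frac{3\pi}2-\frac{27}4+\frac\lambda4-\frac12\,{\rm arsinh}^2\sqrt{\frac\lambda2}>0. \tag{18}
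$$

For the Hund interaction of Ref. [1], $A_{-1}=\pi^2/4+3\pi/2-7\approx0.180$. The other two models give $A_0\approx0.121$ and $A_1\approx0.155$.

**The rest of the edge.** At any fixed $\kappa>0$ we have $\eta\to0$, and the dispersion appears at the next order in $1/L$. Appendix C gives

$$
F(\kappa)=\frac{1+\lambda}2-\frac{3+\lambda^2}{6L}\,Y(\kappa)+o(1/L), \tag{19}
$$

$$
Y(\kappa)=\int_{-\pi/2}^{\pi/2}\frac{dp}{|\sin p|+|\sin(p+\kappa)|}=\frac{\ln\cot(\kappa/4)}{\cos(\kappa/2)}+\frac{\ln\cot[(\pi-\kappa)/4]}{\sin(\kappa/2)}.
$$

The function $1/(a+b)$ has a positive mixed derivative, so the pairing used in (13) shows that $Y$ decreases strictly on $(0,\pi/2]$. The limiting dispersion therefore has its *maximum* at the node. At small $\kappa$, $Y\simeq\ln(1/\kappa)$, and (19) matches (16) because $\Phi'(0)=(3+\lambda^2)/6$.

The difference $F(0)-F(\pi/2)$ is continuous in $\Delta$. It is positive at large $\Delta$ by (14) and negative at small $\Delta$ by (17). It therefore vanishes at some intermediate coupling.

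We end this section with a comparison to other work. The table in Ref. [1] puts the antinode above the node by about $0.10\,\Delta/2S$ at strong coupling. In units of the gap, the weak-coupling splitting is of similar size and opposite sign.

The reversal comes from $T_3$. This term originates in the entry $2i\Delta\nu I$ of (5), which mixes uniform and staggered transverse fluctuations. It lowers the gap most near the van Hove point, and it resembles the Gor'kov–Melik-Barkhudarov reduction of a superconducting gap [13].

A sign change at intermediate coupling would account for the near degeneracy seen at $U=4t$ in Ref. [7], although our calculation does not control $S=1/2$. At nonzero temperature the pseudogap opens first at the antinode [14]. That is a property of the paramagnet and does not determine where the ground-state gap is smallest.

## VI. Conclusions

We have obtained the $1/S$ hole dispersion along the magnetic zone edge at every coupling. The nodal minima of Ref. [1] are now established analytically, and they persist at large finite coupling. At weak coupling the node becomes the highest point of the edge, and the minima move to the antinodes, with the splitting (17). This holds for the whole family of interactions (1). Large-$S$ theories of light doping should therefore start from different hole pockets in the two regimes.

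We have not determined the value or the uniqueness of the coupling at which the order changes. Nor have we resolved the dispersion inside the exponentially small neighborhood of the antinode. The first question reduces to evaluating (9) at intermediate $\Delta$.

## Appendix

### A. The limit $\Delta\to\infty$

Here $M^2=4\Delta^2+O(1)$. Both $g/\Delta$ and the density of $\mu$ relative to the uniform measure are $1+O(\Delta^{-2})$. The integrands in (4) are nonnegative, and $\langle(\epsilon_p\pm\epsilon_{p+q})^2\rangle_p=(1\pm\gamma_q)/2$.

Put $I_0=1/(4\Delta^2+\nu^2)$ and $m=\nu^2(4\Delta^2+\nu^2)$. With relative errors $O(\Delta^{-2})$, uniform in $q$ and $\nu$,

$$
I\simeq I_0,\qquad P-\nu^2I\simeq\tfrac12I_0,\qquad P_\pm\simeq I_0\big[\nu^2+\tfrac12(1\pm\gamma_q)\big],\qquad \mathcal D\simeq I_0^2\big(m+\tfrac14\Omega^2\big).
$$

In terms of $u=2\Delta\nu$, this gives

$$
T_1-T_3=\Big\langle\int\frac{du}{2\pi}\,\frac{m\,[1+\delta_1-2z(1+\delta_2)]}{(m+\Omega^2/4)\,Z}\Big\rangle_q, \tag{A1}
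$$

where $\delta_{1,2}=O(\Delta^{-2})$ do not depend on $\kappa$. At fixed $u$, $m\to u^2$ and $Z\to u^2+z^2$. The limiting $u$ integral is $(1-2z)/(\Omega+2z)=W-1$.

To justify the limit with two derivatives, we use the following bounds:

- $Z\ge m+z^2$, $\ m\ge u^2$, and $\Omega\ge s$;
- $|\partial_zZ^{-1}|\le2Z^{-3/2}$ and $|\partial_z^2Z^{-1}|\le6Z^{-2}$;
- $|\partial_\kappa z|\le s^2$, $\ |\partial_\kappa^2z|\le2s^2$, and $(\partial_\kappa z)^2\le4s^2z$.

The integrand of (A1) and its first two $\kappa$ derivatives are then at most $C(1+s^2Z^{-1/2})/(u^2+\Omega^2/4)$. Since $Z^{1/2}\ge|u|^{3/4}z^{1/4}$, this is bounded by

$$
\frac C{u^2+\Omega^2/4}+\frac{C\,s^{3/2}\,|u|^{-3/4}}{(u^2+s^2/4)\,|\sin(\kappa+q_2)|^{1/2}}.
$$

Integration over $u$ gives $C/\Omega+Cs^{-1/4}|\sin(\kappa+q_2)|^{-1/2}$, which is integrable over $q$. The majorant depends on $\kappa$ only through a translation of its second term, so it is uniformly integrable. We may therefore differentiate under the integral and pass to the limit along any sequence $\Delta\to\infty$, $\kappa\to\kappa_0$. This proves uniform convergence of $T_1-T_3$ to $\beta-1$, with two derivatives.

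In $T_2$, written as in (10), $\kappa$ enters only through $K(r-k,\nu)$. The functions

$$
\Pi_\pm=\mathbb E_p\frac{2(E_pE_{p+q}-\Delta^2\mp\epsilon_p\epsilon_{p+q})}{\nu^2+M^2}
$$

and their first two $q$ derivatives are $O(\Delta^{-2})$, uniformly in $\nu$. Hence $T_2\to(1-\lambda)/2$ with two derivatives, and (12) follows.

### B. Bounds on the propagators for $\Delta\to0$

Take $q$ in the cell $[-\pi/2,\pi/2]^2$. Set $\rho=\Delta^{9/10}$ and $\mathcal B=\{|q_1|,|q_2|,|\nu|\le\rho\}$.

Let $e=|\epsilon_p\pm\epsilon_{p+q}|$. Since $M\le2E_p+e$, the fraction in $P_\pm$ is at least $1/25$ whenever $\nu^2+e^2\ge E_p^2/4$. To bound $P_\pm$ from below, it suffices to find a set of $p$ with this property whose $\mu$ measure stays positive.

- For $P_+$ and any $(q,\nu)$, take $p_1q_1\ge0$, $p_2q_2\ge0$ and $|\epsilon_p|\ge\Delta$. Then $\epsilon_p\epsilon_{p+q}\ge0$, so $e\ge|\epsilon_p|$. The limiting measure is at least $1/4$.
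- For $P_-$ with $|\nu|>\rho$, take $E_p\le\rho$. The limiting measure is $0.19$.
- For $P_-$ with $|q_1|>\rho$, take $|p_1|\le\rho/10$, $|p_2|\le\pi/4$, $p_2q_2\ge0$ and $|\epsilon_p|\ge\Delta$. Then $|\epsilon_{p+q}|\ge2|\epsilon_p|$, so $e\ge|\epsilon_p|$. The limiting measure is at least $1/200$. The case $|q_2|>\rho$ is symmetric.

Thus $P_+\ge c$ everywhere and $P_-\ge c$ outside $\mathcal B$. Since $1-\Pi_\pm\ge P_\pm$, the functions $1/\mathcal D$ and $K$ are bounded outside $\mathcal B$.

Inside $\mathcal B$, assume by symmetry that $|q_2|\ge|q_1|$. The strip $\pi/6\le p_1\le\pi/3$, $|p_2|\le\Delta$ has $\mu$ measure at least $cg$. On this strip $M\le C\rho$ and $|\epsilon_{p+q}-\epsilon_p|\ge c|q|$. Hence $P_-\ge cg(\nu^2+q^2)/\rho^2$ and $1-\Pi_\pm\ge4\Delta^2I\ge cg\Delta^2/\rho^2$. It follows that

$$
\frac g{\mathcal D}\le\frac{C\rho^2}{\nu^2+q^2},\qquad g|K|\le\frac{C\rho^2}{\Delta^2}.
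$$

In (9), both $4\nu^2P/Z$ and $4\nu^2XI/Z$ are at most $1/\Delta^2$, while $\int\frac{d\nu}{2\pi}\,2\epsilon_r^2/Z\le1/2\Delta$. The contribution of $\mathcal B$ to $F$ is therefore at most

$$
C\rho^3/\Delta^2+C\rho^4/\Delta^3=O(\Delta^{3/5}).
$$

The total weight of $\mathcal B$ in the expectations (10) is $O(\rho^2/\Delta)$, which is also negligible.

### C. Weak coupling at fixed $\kappa>0$

Define $n(q)=g\langle1/M\rangle_p=\mathbb E_p(E_p/M)$. From (4),

$$
1-P=\mathbb E_p\frac{2(\Delta^2+E_pE_{p+q})}{\nu^2+M^2}.
$$

Thus $1-P_\pm$, $\Delta^2I$ and $\Delta|\nu|I$ are all $O(n)$. The inequality

$$
M\ge\tfrac12\big[\Delta+\min(|\sin p_1|,|\sin(p_1+q_1)|)\big]\big(|\sin p_2|+|\sin(p_2+q_2)|\big)
$$

gives $n(q)\le CY(q_2)/L$. The function $Y$ has only a logarithmic singularity at zero, and the $\mu$ density of $r_2$ is bounded near $r_2=\kappa$. Therefore $\mathbb E_r\,n(r-k)^2=O(L^{-2})$.

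Outside $\mathcal B$ we may expand:

$$
\frac P{\mathcal D}=1+(1-P)+O(n^2),\qquad K=1-\lambda+(1+\lambda^2)(1-P-4\Delta^2I)+O(n^2).
$$

Symmetrize the linear terms under $p\to-p-q$. Up to $o(1)$, the three quantities

$$
L(T_1-1),\qquad \frac{L(2T_2-1+\lambda)}{1+\lambda^2},\qquad LT_3
$$

become integrals of bounded functions $\theta_1,\theta_2,\theta_3$ against the same measure,

$$
d\Gamma=\frac{Lg^2\,d^2a\,d^2b}{\pi^4E_a(E_b+E_{a+b-k})}.
$$

For the first two $(a,b)=(r,p)$, and for the third $(a,b)=(p,r)$. Explicitly,

$$
\theta_{1,2}=\Big(1\pm\frac{\Delta^2}{E_pE_{p+q}}\Big)\int d\nu\,\frac{w_{1,2}M^2}{\nu^2+M^2},\qquad \theta_3=\frac{E_r+E_{p+q}}{E_r}\int_{(q,\nu)\notin\mathcal B}d\nu\,\frac{w_3}{\mathcal D}.
$$

The mass of $\Gamma$ is $\mathbb E_a[L\,n(a-k)]$. The second-moment bound above makes this integrand uniformly integrable, so it suffices to consider typical $a$. Then $a_2\to0$ and $|\sin a_1|=\Delta^x$ with $0<x<1$.

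For fixed $R$, the region $|b_1|\le R|a_1|$ contributes $O(1)$ to $\langle1/(E_b+E_{a+b-k})\rangle_b$. To see this, rescale $b_1$ by $a_1$. The denominator is then bounded below by a function with only isolated, linear zeros in two variables.

In the remaining region, with relative error $O(1/R)+o(1)$,

$$
E_b+E_{a+b-k}\simeq|\sin b_1|\big(|\sin b_2|+|\sin(b_2-\kappa)|\big).
$$

This region contributes $2xL\,Y(\kappa)/\pi^2$ to leading order. Hence $L\,n(a-k)\to xY(\kappa)$. Since the mean of $x$ on $\mathcal T$ is $1/3$, the mass of $\Gamma$ tends to $Y(\kappa)/3$.

The same calculation shows that $\Gamma$ is concentrated where $E_b,E_{a+b-k}\gg E_a\gg\Delta$, with $b_2$ and $b_2-\kappa$ of order one. There $\theta_1,\theta_2\to1$. Also $\mathcal D\to1$ in $\theta_3$, so $\theta_3\to2$. We conclude that

$$
L\Big[F-\frac{1+\lambda}2\Big]\to\frac{Y(\kappa)}3\Big[1-\frac{1+\lambda^2}2-2\Big]=-\frac{3+\lambda^2}6\,Y(\kappa),
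$$

which is (19).
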